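\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ks}{\mathbb{K}^{sep}}
\newcommand{\Kp}{\mathbb{K}^{perf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

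\title[Finite groups of birational automorphisms]{Finite groups of birational automorphisms of geometrically rational surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over every field, the smooth projective geometrically rational surfaces whose birational automorphism groups have bounded finite subgroups. This removes all assumptions on the base field from a theorem of Shramov and Vologodsky. In characteristics $2$ and $3$ the answer involves sextic del Pezzo surfaces that are birational to torsors under unipotent groups. For fields of characteristic zero containing all roots of~$1$ we also find the optimal bound for the orders of finite subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group has \emph{bounded finite subgroups} if the orders of its finite subgroups are bounded above. Whether the group $\Bir(X)$ of birational automorphisms of a variety $X$ has this property depends both on the geometry of $X$ and on the arithmetic of the base field. Over fields of characteristic zero containing all roots of~$1$, the question was settled for conics by Bandman and Zarhin~\cite{BZ}, and for geometrically rational surfaces with a point by Prokhorov and Shramov~\cite{PS}. The latter result was then extended as follows. We call a geometrically rational surface \emph{ruled} if it is birational to $\PP^1\times C$ for a conic~$C$.

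\begin{theorem}[{\cite[Theorem~1.3]{SV}}]\label{theorem:SV}
Suppose that a field $\KK$ contains all roots of~$1$, that its characteristic is not~$2$, and that it is perfect if its characteristic is~$3$. For a smooth projective geometrically rational surface $X$ over $\KK$, the finite subgroups of $\Bir(X)$ are unbounded exactly when $X$ is ruled.
\end{theorem}

Shramov and Vologodsky showed that conic bundles in characteristic~$2$ and Severi--Brauer surfaces in characteristic~$3$ give counterexamples over the excluded fields. There they bounded only the part of the order coprime to the characteristic~\cite[Theorem~1.4]{SV}. The conclusion also fails over $\mathbb{R}$, where every conic bundle has rotations of all orders.

In this paper we give a criterion that holds over every field. It has two parts, one for each source of large finite groups. Recall that the \emph{index} of a variety is the greatest common divisor of the degrees of its closed points.

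\begin{definition}\label{definition:wild}
A surface over a field $\KK$ of characteristic $p$ is \emph{wild} if $p>0$ and one of the following holds:
\begin{itemize}
\item it is ruled;
\item $p=2$, and it is birational to a conic bundle, to a del Pezzo surface of degree~$8$, or to a del Pezzo surface of degree~$6$ that has a point over a purely inseparable quadratic extension of~$\KK$;
\item $p=3$, and it is birational to a Severi--Brauer surface, or to a del Pezzo surface of degree~$6$ and index~$3$.
\end{itemize}
\end{definition}

\begin{definition}\label{definition:adapted}
A surface over $\KK$ is \emph{adapted} to an extension $F\supset\KK$ if this extension is cyclic of degree $e\in\{1,2,3,4,6\}$ and the surface is birational to
\begin{itemize}
\item $\PP^1\times C$ for a conic $C$, if $e=1$;
\item a conic bundle that has a section over $F$, if $e=2$;
\item a Severi--Brauer surface with an $F$-point, if $e=3$;
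\item a Weil restriction $R_{L/\KK}Q$, where $L\subset F$ is the quadratic subextension and $Q$ is a conic over $L$ with an $F$-point, if $e=4$;
\item a del Pezzo surface of degree $6$ such that $F$ is the splitting field of its six lines, if $e=6$.
\end{itemize}
\end{definition}

Our main result is the following. We write $\zeta_q$ for a primitive $q$-th root of~$1$.

\begin{theorem}\label{theorem:main}
Let $\KK$ be an arbitrary field, and let $X$ be a smooth projective geometrically rational surface over $\KK$. The group $\Bir(X)$ has unbounded finite subgroups if and only if either $X$ is wild, or $X$ is adapted to $\KK(\zeta_q)$ for infinitely many prime powers $q$ invertible in~$\KK$.
\end{theorem}

\begin{corollary}\label{corollary:roots}
If $\KK$ is any field containing all roots of~$1$, then $\Bir(X)$ has bounded finite subgroups if and only if $X$ is neither ruled nor wild.
\end{corollary}

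Over a perfect field of characteristic $3$ every wild surface is ruled, so Corollary~\ref{corollary:roots} contains Theorem~\ref{theorem:SV}. Over $\mathbb{R}$, Theorem~\ref{theorem:main} says that the finite subgroups are unbounded exactly when $X$ is birational to a conic bundle. The imperfect case does not reduce to the perfect one: the surface in Example~\ref{example:sextic} has bounded finite subgroups but becomes rational over the perfect closure.

Our second result makes the bound in Theorem~\ref{theorem:SV} explicit.

\begin{theorem}\label{theorem:bound}
Suppose that $\KK$ contains all roots of~$1$ and that $X$ is neither ruled nor wild. Put $r=8-K_X^2$, and let $G\subset\Bir(X)$ be a finite subgroup.
\begin{itemize}
\item[(i)] In characteristic zero one has
$$
|G|\le\max\{336,\ 16\lfloor r/2\rfloor\}.
$$
For every $r\ge 6$, equality holds for some $X$ and $G$ over~$\mathbb{C}(a)$.
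\item[(ii)] In characteristic $p>0$ one has
$$
|G|\le\max\{c,\ 4r(r-1)(r-2)\}
$$
for an absolute constant $c$. The order $4r(r-1)(r-2)$ occurs over $\bar{\mathbf{F}}_p(a)$ whenever $p$ is odd and $r=p^k+1\ge 8$.
\end{itemize}
\end{theorem}

Some cases of Theorem~\ref{theorem:main} were known outside Theorem~\ref{theorem:SV}. For $X=\PP^2$ it follows from the work of Dolgachev and Iskovskikh~\cite{DI} and Serre~\cite{Se}; the degrees $1,2,3,4,6$ and the tori of~\S\ref{section:tori} come from these papers. Finite groups of birational automorphisms of Severi--Brauer surfaces were studied by Shramov~\cite{Sh} and Sonina~\cite{So}, and Jordan constants of pointless surfaces in characteristic zero in~\cite{STV}. As in~\cite{PS} and~\cite{SV}, we combine the equivariant Minimal Model Program with Iskovskikh's results on conic bundles. Over an imperfect field this program produces regular surfaces that need not be smooth. We handle them using~\cite{BFSZ} and~\cite{Ta24}. Surfaces with no smooth projective model, and varieties of higher dimension, are not treated here.

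\smallskip
The paper is organized as follows. In~\S\ref{section:models} we collect facts on minimal models. In~\S\ref{section:tori} we relate adapted surfaces to torsion points of tori. In~\S\ref{section:DP} we study del Pezzo surfaces; the main construction is Proposition~\ref{proposition:sextic}. In~\S\ref{section:CB} we study conic bundles. Theorem~\ref{theorem:main} is proved in~\S\ref{section:proof}, and Theorem~\ref{theorem:bound} in~\S\ref{section:bounds}.

\smallskip
Throughout, $\KK$ is a field of characteristic $p\ge 0$ with algebraic, separable and perfect closures $\bar{\KK}$, $\Ks$ and $\Kp$. If $p=0$, every positive integer counts as coprime to~$p$. Surfaces are projective and geometrically integral, and $\rho$ denotes the Picard rank. Conics and del Pezzo surfaces are smooth unless they are called regular. The letter $X$ always denotes a smooth geometrically rational surface over~$\KK$.

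\section{Minimal models}\label{section:models}

A \emph{model} of $X$ is a regular surface birational to $X$. Any two models are related by blow-ups and blow-downs of closed points. Hence all models have the same index, and they all have $h^1(\cO)=0$. The index divides every intersection number. By the Lang--Nishimura theorem, having a point over a given extension of $\KK$ does not depend on the choice of a smooth model.

A \emph{conic fibration} on a model $Y$ is a morphism $\phi\colon Y\to B$ onto a regular curve such that $\phi_*\cO_Y=\cO_B$ and $-K_Y$ is ample on the generic fiber. Since $h^1(\cO_B)=0$, both $B$ and the generic fiber are regular plane conics. In particular, the index of $Y$ divides~$4$. We call $\phi$ a \emph{conic bundle} if both conics are smooth. This is automatic if $p\neq 2$ or $\KK$ is perfect. A conic bundle is \emph{minimal} if $Y$ is smooth and $\rho(Y)=2$. A \emph{minimal surface} is a minimal conic bundle or a del Pezzo surface with $\rho=1$.

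The following facts are classical; see~\cite{Is79}, \cite[\S2]{VA} and~\cite[\S\S7--8]{SV}.

\begin{theorem}\label{theorem:classical}
Over an arbitrary field the following assertions hold.
\begin{itemize}
\item[(i)] There is a birational morphism from $X$ to a minimal surface.
\item[(ii)] A minimal conic bundle $S\to B$ has $8-K_S^2$ singular geometric fibers. If $K_S^2\ge 5$ and there is no section, then either $S$ is a del Pezzo surface of degree $5$ or~$6$, or $S\cong B\times C$ for a conic~$C$.
\item[(iii)] A del Pezzo surface of degree at least $5$ and index $1$ is rational. This covers degrees $5$ and $7$ and the forms of~$\mathbb{F}_1$. Any other del Pezzo surface of degree $8$ is a product of two conics or the Weil restriction of a conic from a separable quadratic extension.
\item[(iv)] For a del Pezzo surface of degree $6$, the automorphism group scheme is an extension of an \'etale group of order $12$ by a two-dimensional torus with a dense orbit. In degree at most $5$, the automorphism group has order at most $|\mathrm{W}(\mathrm{E}_8)|$.
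\end{itemize}
\end{theorem}

The next statement is read off from Iskovskikh's list of Sarkisov links.

\begin{theorem}[{\cite[Theorems~2.5 and~2.6]{Is96}}]\label{theorem:links}
Let $S$ and $S'$ be birational minimal surfaces over a perfect field.
\begin{itemize}
\item[(i)] If $K_S^2\ge 5$, then $K_{S'}^2\ge 5$.
\item[(ii)] If $K_S^2\le 0$, then $K_{S'}^2=K_S^2$.
\item[(iii)] If $\rho(S)=1$ and $K_S^2\le 3$, then $S'\cong S$.
\item[(iv)] If $S$ is a conic bundle with $K_S^2=8$ and no rational points, then so is~$S'$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lemma:regularization}
Every finite subgroup $G\subset\Bir(X)$ acts biregularly on a model $Y$ that either is a regular del Pezzo surface or has a $G$-equivariant conic fibration.
\end{lemma}

\begin{proof}
Normalize a projective model of $\KK(X)^G$ in $\KK(X)$, and apply Lipman's resolution~\cite{Li}, which is canonical. This gives a model on which $G$ acts. Choose such a model $Y$ with the least Picard rank.

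The divisor $K_Y$ is not pseudoeffective, because $K_X$ is not. The cone and base point free theorems~\cite{Ta18}, \cite[\S3]{BFSZ} give an equivariant contraction of a $K_Y$-negative extremal ray of the $G$-invariant Mori cone. If it were birational, it would contract an orbit of exceptional curves of the first kind. These are disjoint by negative definiteness, so the result would be regular, contrary to the choice of~$Y$. Thus the contraction maps $Y$ to a point or a curve.
\end{proof}

\section{Tori}\label{section:tori}

In this section we show that adapted surfaces correspond to tori with torsion points of large order.

Let $T$ be a torus with cocharacter lattice $\Lambda$, and let $q$ be coprime to $p$. Then $T[q](\Ks)\cong\Lambda\otimes\mu_q$ as a Galois module. In particular:
\begin{equation}\label{eq:rank-one}
\parbox{0.8\textwidth}{if a one-dimensional torus over a field $k$ has a $k$-point of order $q\ge 3$, then its splitting field is $k(\zeta_q)$.}
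\end{equation}

\begin{lemma}\label{lemma:adapted-unbounded}
If $X$ is adapted to $\KK(\zeta_q)$ for infinitely many prime powers $q$ coprime to $p$, then $\Bir(X)$ has elements of arbitrarily large finite order.
\end{lemma}

\begin{proof}
For such a $q$, put $F=\KK(\zeta_q)$ and $e=[F:\KK]$. Let $\sigma$ generate $\Gal(F/\KK)$, and write $\sigma(\zeta_q)=\zeta_q^a$. We claim that, with finitely many exceptions, $\Phi_e(a)\equiv 0\pmod q$, where $\Phi_e$ is the cyclotomic polynomial. Let $\ell$ be the prime dividing $q$. If $\ell\ge 5$, then $a$ has order $e$ modulo $\ell$, so the other cyclotomic factors of $a^e-1$ are units modulo~$q$. If $\ell\le 3$ and infinitely many powers of $\ell$ occur, then the $\ell$-adic cyclotomic character has finite image. This image lies in $\{\pm1\}$, and the claim follows.

Let $\omega$ be a primitive complex $e$-th root of $1$. Let $T$ be the torus split by $F$ with cocharacter lattice $\Z[\omega]$, on which $\sigma$ acts by $\omega$. Then $T(\KK)[q]$ is the kernel of $a\omega-1$ on $\Z[\omega]/q$. By the Smith normal form, this kernel is isomorphic to the cokernel. The cokernel is $\Z/q$, since $\Phi_e(a^{-1})\equiv 0\pmod q$.

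It remains to embed $T(\KK)$ into $\Bir(X)$. For $e=1$ this is clear. For $e=2$ and $e=3$ we have $T=R_{F/\KK}\Gm/\Gm$. This torus acts on the generic fiber of the conic bundle, respectively on the Severi--Brauer surface, because a splitting field of degree $e$ embeds into a central simple algebra of degree~$e$. For $e=4$ we have $T=R_{L/\KK}(R_{F/L}\Gm/\Gm)$, which acts on $R_{L/\KK}Q$ for the same reason. For $e=6$, the element $\sigma$ rotates the hexagon of lines, so $T$ is the torus of Theorem~\ref{theorem:classical}(iv).
\end{proof}

\begin{lemma}\label{lemma:torus-adapted}
Suppose that either $p\neq 2$ or no model of $X$ has a conic fibration. Let $T$ be a torus acting faithfully on a model of $X$, and let $x\in T(\KK)$ have prime power order $q\ge 5$. Then $X$ is adapted to $\KK(\zeta_{q'})$ for some integer $q'\in\{q,q/2\}$.
\end{lemma}

\begin{proof}
A faithful action of a torus is generically free, so $\dim T\le 2$. Let $\Gamma\subset\GL(\Lambda)$ be the image of $\Gal(\Ks/\KK)$.

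Suppose first that $\dim T=1$ or $\Lambda_{\Q}$ is reducible. Then some one-dimensional subtorus $T_1$ has a $\KK$-point of order $q'=q/\gcd(q,2)$. This is clear if $\Gamma\subset\{\pm 1\}$. Otherwise $\Gamma$ contains a central non-scalar involution $\gamma$; the endomorphisms $1\pm\gamma$ of $T$ have one-dimensional images, and $x^2=x^{1+\gamma}x^{1-\gamma}$.

The generic fiber of the rational quotient by $T_1$ is a torsor under $T_1$. By~\eqref{eq:rank-one}, its completion is a conic that acquires a point after the extension $\KK(\zeta_{q'})\supset\KK$, which has degree at most $2$. Thus a model of $X$ has a conic fibration. Hence $p\neq 2$, the fibration is a conic bundle, and $X$ is adapted to $\KK(\zeta_{q'})$.

Now suppose that $\Lambda_{\Q}$ is irreducible of dimension $2$. Put $F=\KK(\zeta_q)$, and let $\Gamma_0\subset\Gamma$ be the image of $\Gal(\Ks/F)$. It fixes an element of order $q$ in $\Lambda/q\Lambda$. A non-trivial element $\gamma\in\SL_2(\Z)$ of finite order satisfies
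\begin{equation}\label{eq:det}
1\le\det(1-\gamma)\le 4,
\end{equation}
so $\Gamma_0\cap\SL(\Lambda)$ is trivial. This intersection contains the commutator subgroup of $\Gamma$, and thus $\Gamma$ is abelian. By irreducibility, $\Gamma$ is cyclic of order $e\in\{3,4,6\}$, and $\Lambda\cong\Z[\omega]$. In particular $\Gamma\subset\SL(\Lambda)$, so $\Gamma_0$ is trivial. Conversely, a Galois automorphism acting trivially on $\Lambda$ fixes $\zeta_q$, because it fixes $x$. Hence $F$ is the splitting field of~$T$.

The surface $X$ is birational to a torsor under $T$. Compactify this torsor using the $\Gamma$-invariant fan whose rays pass through the powers of $\omega$. For $e=3,4,6$ we get a form of $\PP^2$, a form of $\PP^1\times\PP^1$, and a del Pezzo surface of degree $6$, respectively. The Galois group permutes the boundary curves and the fixed points of $T$ as it permutes the cones of the fan. So the fixed points are defined over $F$, and a generator of $\Gal(F/\KK)$ permutes the boundary curves cyclically. This is a surface of the type required by Definition~\ref{definition:adapted}.
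\end{proof}

\section{Del Pezzo surfaces}\label{section:DP}

In this section we first treat automorphisms of order coprime to $p$, and then turn to characteristics $2$ and~$3$.

\begin{lemma}\label{lemma:DP-torus}
There is a positive integer $m$, depending only on $p$, with the following property. If $Y$ is a regular del Pezzo surface and $g\in\Aut(Y)$ has finite order coprime to $p$, then $g^m\in T(\KK)$ for a torus $T$ acting faithfully on~$Y$.
\end{lemma}

\begin{proof}
Tanaka~\cite{Ta24} proved that $-12K_Y$ is very ample, and that geometrically integral regular del Pezzo surfaces form a bounded family. So the dimension of $V=H^0(Y,-12K_Y)$ and the degree $\delta$ of the corresponding embedding are bounded. The space $I\subset S^\delta V$ of forms vanishing on $Y$ cuts out $Y_{\bar{\KK}}$ as a set.

The subalgebra $\KK[g]\subset\operatorname{End}(V)$ is \'etale, so its units form a torus $D\subset\GL(V)$. The stabilizer $H\subset D$ of $I$ is a group of multiplicative type containing $g$. Choose an eigenbasis for $g$ over $\Ks$. Then $H$ is defined in the diagonal torus by equating some of the coordinates, and by equating the weights of the non-zero Pl\"ucker coordinates of~$I$. There are finitely many such systems of equations. Hence the quotient of $H$ by its maximal subtorus has bounded order. This subtorus is defined over $\KK$ and preserves $Y$. Take for $T$ its quotient by the kernel of the action.
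\end{proof}

For the next two statements we fix the following setting (cf.~\cite[\S4]{CTKM}). Let $p\in\{2,3\}$ and $n=5-p$, so that
\begin{equation}\label{eq:p+1}
n^{p-1}=p+1.
\end{equation}
Let $X$ be a del Pezzo surface of degree $6$ and index $p$ with $\rho(X)=1$.

Over $\Ks$ the surface $X$ has $n$ distinguished morphisms to $\PP^{p-1}$: three conic bundles if $p=2$, and two blow-downs if $p=3$. Together they embed it into $(\PP^{p-1})^n$ as a complete intersection of $p-1$ divisors of multidegree $(1,\ldots,1)$. Since $\rho(X)=1$, the Galois group permutes these morphisms transitively. Therefore
$$
X\subset W=R_{L/\KK}V,
$$
where $L\supset\KK$ is separable of degree $n$, and $V$ is the Severi--Brauer variety of a central simple $L$-algebra $A$ of degree~$p$. If $A$ were split, then intersecting $X$ with the diagonal $\PP^{p-1}\subset W$ would give a zero-cycle of degree $p+1$ on $X$. So $A$ is a division algebra.

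The following lemma adapts Haile's trace argument~\cite{Ha} to algebras with involution; cf.~\cite{HKRT}.

\begin{lemma}\label{lemma:cubic-point}
If $p=3$, then $X$ has a point over a purely inseparable cubic extension of~$\KK$.
\end{lemma}

\begin{proof}
The corestriction of $A$ to $\KK$ is the obstruction to descending $\cO(1,1)$ to $W$. It vanishes, because this class restricts to $-K_X$. By the Albert--Riehm--Scharlau theorem~\cite[Theorem~3.1]{KMRT}, the algebra $A$ has an involution that induces the non-trivial automorphism of $L$ over $\KK$. Let $J\subset A$ be the nine-dimensional $\KK$-space of its fixed elements. For $u,v\in J$, both $\Trd(uv)$ and the coefficients of the reduced characteristic polynomial of $u$ lie in~$\KK$.

Choose $u\in J\setminus\KK$. Then $M=\KK[u]\subset J$ is a cubic field extension of $\KK$. Its orthogonal complement in $J$ for the trace form has dimension at least $6$, so it contains an element $d\notin M$. Choose a non-zero $v\in M$ with $\Trd(d^{-1}v)=0$, and put $x=v^{-1}d$. Then
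$$
\Trd(x)=\Trd(x^{-1})=0,
$$
so $x^3=\Nrd(x)\in\KK$. Also $x\notin L$, since otherwise $d\in Lv\cap J\subset M$.

Thus $E=\KK(x)$ is a purely inseparable cubic extension, and $EL$ splits $A$. As $X_L$ is birational to $V$, the surface $X$ has an $EL$-point. So the index of $X_E$ divides both $2$ and $3$, and $X(E)\neq\varnothing$ by Theorem~\ref{theorem:classical}(iii).
\end{proof}

\begin{proposition}\label{proposition:sextic}
In the above setting, suppose that $X$ has a point $P$ over a purely inseparable extension $E\supset\KK$ of degree $p$. Put
$$
U=R_{E/\KK}\Gm/\Gm,\qquad \tilde U=R_{L/\KK}U_L.
$$
Then $X$ is birational to a torsor under $\tilde U/U$. In particular, $\Bir(X)$ contains the infinite elementary abelian $p$-group $(EL)^*/E^*L^*$.
\end{proposition}

\begin{proof}
Put $E^s=E\otimes_{\KK}\Ks$; this is a field. The point $P$ gives an $E^s$-point $\varepsilon$ of $V_{\Ks}$. Its linear span over $\Ks$ is invariant under $\Gal(\Ks/L)$. Since $A$ is a division algebra, the span is all of $V_{\Ks}$. Hence restriction to $\varepsilon$ identifies $H^0(V_{\Ks},\cO(1))$ with a one-dimensional vector space over $E^s$. This defines a canonical action of $U_{\Ks}$ on $V_{\Ks}$, which descends to an action of $U_L$ on~$V$.

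Explicitly, $V_{\Ks}$ is the projectivization $\PP(E^s)$, with $U$ acting by multiplication. The point $\varepsilon$ is the unique line in $E^s\otimes_{\Ks}E^s$ on which $u\otimes 1$ and $1\otimes u$ agree for all $u\in E^s$; it is fixed by~$U$. The complement $V^\circ$ of the zero locus of the norm form is a torsor under $U_L$.

Thus $W^\circ=R_{L/\KK}V^\circ$ is a torsor under $\tilde U$. Its quotient $Z=W^\circ/U$ is a torsor under $\tilde U/U$, of dimension $(n-1)(p-1)=2$. We claim that the projection $X\cap W^\circ\to Z$ is birational.

Put $k=\Ks(W)$, so that $E_k=E\otimes_{\KK}k$ is again a field. Let $w=(w_1,\ldots,w_n)\in W^\circ(k)$ be the generic point. The closure $\Pi$ of its $U$-orbit is the image of the embedding
$$
\PP^{p-1}_k=\PP(E_k)\to W_k,\qquad u\mapsto(uw_1,\ldots,uw_n),
$$
which is linear in each coordinate. It contains the closed point $P_k=(\varepsilon,\ldots,\varepsilon)$ of degree~$p$. The boundary $\Delta=\Pi\setminus W^\circ_k$ is the zero locus of the norm form of $E_k$. It is an integral hypersurface of degree $p$ that contains $P_k$ and has no $k$-points.

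The scheme $X_k\cap\Pi$ is defined by $p-1$ forms of degree $n$. They are not all zero, since $w\notin X_k$. Outside $\Delta$, this scheme is a scalar extension of the generic fiber of $X\cap W^\circ\to Z$, which is finite for dimension reasons. Its intersection with $\Delta$ is finite too: for $p=2$ this is trivial, and for $p=3$ an integral cubic does not lie on a conic. So $X_k\cap\Pi$ is finite, of degree $p+1$ by~\eqref{eq:p+1}. As it contains $P_k$, it consists of $P_k$ and one reduced $k$-point. That point lies outside $\Delta$, which proves the claim.

The group $\tilde U(\KK)/U(\KK)=(EL)^*/E^*L^*$ acts faithfully on $Z$ and is annihilated by $p$. It is infinite: the field $\KK$ is infinite and $\tilde U$ is a rational variety, so $\tilde U(\KK)$ is dense in~$\tilde U$.
\end{proof}

\begin{corollary}\label{corollary:wild}
If $X$ is wild, then $\Bir(X)$ contains an infinite elementary abelian $p$-group.
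\end{corollary}

\begin{proof}
On $\PP^1\times C$ the additive group of $\KK(C)$ acts by translations. Next we use an observation from~\cite[\S4]{SV}. A central division algebra of degree $p\in\{2,3\}$ over a field $k$ of characteristic $p$ has a purely inseparable maximal subfield $E$. So the infinite group $E^*/k^*$ of exponent $p$ acts faithfully on its Severi--Brauer variety. This settles Severi--Brauer surfaces for $p=3$. For $p=2$ it settles conic bundles, by applying it to the generic fiber, and Weil restrictions of conics. Hence it covers all del Pezzo surfaces of degree~$8$.

Finally, let $X$ be a sextic surface from Definition~\ref{definition:wild}. If its index is $1$, it is rational. Otherwise its index is $p$. If $\rho(X)>1$, then $X$ is birational to a conic bundle or to a del Pezzo surface of degree $8$ or $9$, and the index shows that this is a case already treated. If $\rho(X)=1$, apply Lemma~\ref{lemma:cubic-point} and Proposition~\ref{proposition:sextic}.
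\end{proof}

Now we consider surfaces that may become wild only over the perfect closure. We call a del Pezzo surface $X$ with $\rho(X)=1$ \emph{special} in the following cases:
\begin{itemize}
\item $X$ has degree $6$ and index $6$;
\item $p=2$, and $X$ has degree $4$ and no $\KK$-points;
\item $p=2$, and $X$ has degree $6$, index $2$, and no points over purely inseparable quadratic extensions of~$\KK$.
\end{itemize}

\begin{lemma}\label{lemma:special}
Let $X$ be special of degree $d$. Then no model of $X$ has a conic fibration. Every finite subgroup of $\Bir(X)$ has a subgroup of index at most $48$ that acts faithfully on a smooth del Pezzo surface of degree $d$ birational to~$X$.
\end{lemma}

\begin{proof}
The index of $X$ is even. For $d=4$ this follows from the theorems of Amer--Brumer and Springer~\cite[\S\S17--18]{EKM}: in any characteristic, an intersection of two quadrics with a point of odd degree has a rational point.

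We claim that every regular Mori fiber space birational to $X$ is a special surface of degree $d$. By~\cite[Theorem~A]{BFSZ}, birational maps between such spaces factor into Sarkisov links, so it is enough to consider one link starting from $X$. It blows up a closed point $P$ to get a regular del Pezzo surface $Z$, and then contracts the other extremal ray of $Z$. The degree of $P$ is less than $d$. So the index is $2$, and either $K_Z^2=2$, or $d=6$ and $\deg P=2$.

In the second case $P$ is separable by assumption, so $Z$ is smooth. The link is then the classical one from~\cite[Theorem~2.6]{Is96}, and ends with a smooth del Pezzo surface of degree~$6$. That surface is special by the Lang--Nishimura theorem.

Suppose that $K_Z^2=2$. Although $Z$ need not be geometrically normal, it has a Geiser involution, as we now check. We have $h^0(-K_Z)\ge d+1-\deg P=3$; choose a net in $|-K_Z|$. All curves on $Z$ have even anticanonical degree, so every member of the net is integral.

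Assume that the net has a base point $x$. Then $\deg x=2$, and two distinct members meet only at $x$, transversally. After blowing up $x$ the net becomes free with self-intersection zero. So it is the pullback of a net of degree at least $2$ on a curve $B$. The exceptional curve has degree $2$ with respect to the net, and hence maps birationally onto $B$. This gives $\KK(x)\subset\KK(B)\subset\KK(Z)$, which is impossible since $Z$ is geometrically integral.

Thus the net defines a finite morphism $Z\to\PP^2$ of degree $2$. It is separable because $\rho(Z)=2$. Its Galois involution has invariant Picard rank $1$, so it interchanges the two extremal rays. Hence the link ends with a surface isomorphic to $X$. This proves the claim, and with it the first assertion.

By Lemma~\ref{lemma:regularization}, a finite subgroup of $\Bir(X)$ now acts on a regular del Pezzo surface $Y$. By the claim, $Y$ is obtained from a special surface $S$ by blowing up points of even degree, so $\rho(Y)\le 3$. Finite subgroups of $\GL_3(\Z)$ have order at most $48$. The subgroup acting trivially on the numerical classes preserves all exceptional curves, and so acts on~$S$.
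\end{proof}

Special surfaces of the third kind exist. The construction is modeled on Lam's quaternion algebras that share a separable quadratic subfield but no inseparable one~\cite{La}.

\begin{example}\label{example:sextic}
Let $L=\bar{\mathbf{F}}_2(a,b_1,b_2)$ and $b_3=(b_1b_2)^{-1}$. Let $\KK\subset L$ be the subfield fixed by the cyclic permutation of the $b_i$. Let $\theta^2+\theta=a$, let $N$ be the norm form of $\KK(\theta)$, and let $T_0$ be the torus $N(z)=1$. The curve $Q^\circ$ over $L$ given by $N(z)=b_1$ is a torsor under $T_0$. The quotient $(R_{L/\KK}Q^\circ)/T_0$ is a torsor under a two-dimensional torus whose splitting group is cyclic of order~$6$. As in Lemma~\ref{lemma:torus-adapted}, it compactifies to a del Pezzo surface $X$ of degree $6$ with $\rho(X)=1$. This surface has a $\KK(\theta)$-point.

Suppose that $X$ has a point over $\KK(\sqrt{c})$ for a non-square $c\in\KK$. Over $L$ the torsor is given by $N(z_1)=b_1b_2^2$ and $N(z_2)=b_1^2b_2$. Hence $L(\sqrt{c})$ splits both quaternion algebras $[a,b_1)$ and $[a,b_2)$, and so embeds into both. This means that
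$$
c=x_1^2+b_1N(y_1)=x_2^2+b_2N(y_2)
$$
for some $x_i\in L$ and $y_i\in L(\theta)^*$. Then $(x_1+x_2)^2+b_1N(y_1)+b_2N(y_2)=0$. This is impossible, because the monomial valuations in $b_1,b_2$ of the non-zero terms lie in distinct classes of $\Z^2/2\Z^2$. So $X$ is special of index $2$. It is not wild by Lemma~\ref{lemma:special} and its proof. On the other hand, $Q^\circ$ has a point over the perfect closure of $L$, so $X$ is rational over~$\Kp$.
\end{example}

\section{Conic bundles}\label{section:CB}

In this section $p\neq 2$, and $\phi\colon Y\to B$ is a conic bundle on a model of $X$. Let $Q$ be its generic fiber. Let $\Omega\subset B$ be the reduced set of points where the class of $Q$ in $\Br(\KK(B))$ has a non-trivial residue, and put $r(\phi)=|\Omega(\bar{\KK})|$. If a finite group $G$ acts faithfully on $Y$ and preserves $\phi$, there is an exact sequence
\begin{equation}\label{eq:sequence}
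1\to G_Q\to G\to G_B\to 1,
\end{equation}
where $G_Q\subset\Aut(Q)$, and $G_B\subset\Aut(B)$ preserves the class of $Q$ and hence~$\Omega$.

\begin{lemma}\label{lemma:discriminant}
The following assertions hold.
\begin{itemize}
\item[(i)] If $\Omega$ is \'etale over $\KK$, then $Y$ is birational over $B$ to a minimal conic bundle with $r(\phi)$ singular geometric fibers.
\item[(ii)] One has $r(\phi)\le\max\{7,\,8-K_X^2\}$.
\item[(iii)] If a one-dimensional torus $T_B$ acts faithfully on $B$ and fixes $\Omega$ pointwise, then $T_B$ acts faithfully on a model of~$X$.
\end{itemize}
\end{lemma}

\begin{proof}
Over the local ring of a point of $B$, the conic $Q$ has an equation $x^2-uy^2=vz^2$ with $u$ a unit. Outside $\Omega$ one can take $v$ to be a unit. At a point of $\Omega$ one can take $v$ to be a uniformizer, and $u$ is then a non-square in the residue field. These local models glue to a surface with irreducible fibers, which is smooth if $\Omega$ is \'etale. This proves~(i).

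Purely inseparable extensions have odd degree, so they do not kill residues. Thus in~(ii) we may assume that $\KK$ is perfect. Now~(ii) follows from~(i) and Theorems~\ref{theorem:classical}(i) and~\ref{theorem:links}(ii).

In~(iii), the scheme $\Omega$ is \'etale of degree at most $2$. If $X$ is birational to $B\times C$ for a conic $C$, we are done. Otherwise, by~(i) and Theorem~\ref{theorem:classical}(ii), we may assume that $Y$ is a del Pezzo surface of degree $6$ and $r(\phi)=2$. The two-dimensional torus acting on $Y$ acts on $B$ with a dense orbit and fixes $\Omega$, so it maps onto $T_B$. Hence it contains a one-dimensional subtorus isogenous, and therefore isomorphic, to~$T_B$.
\end{proof}

\begin{lemma}\label{lemma:CB-tame}
Let $G$ in~\eqref{eq:sequence} be cyclic of prime power order $q$ coprime to~$p$, with $\sqrt{q}>\max\{7,\,8-K_X^2\}$. Then $X$ is adapted to $\KK(\zeta_{q'})$ for a divisor $q'\ge\sqrt{q}/2$ of~$q$.
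\end{lemma}

\begin{proof}
A non-trivial automorphism of a conic of order coprime to $p$ lies in the one-dimensional torus fixing its two geometric fixed points. If $q'=|G_Q|\ge\sqrt{q}$, then~\eqref{eq:rank-one} shows that $[\KK(\zeta_{q'}):\KK]\le 2$ and that $\phi$ has a section over $\KK(\zeta_{q'})$. Otherwise $|G_B|>\sqrt{q}>r(\phi)$. The group $G_B$ acts freely outside its two fixed points, so they contain $\Omega$. Now apply Lemmas~\ref{lemma:discriminant}(iii) and~\ref{lemma:torus-adapted}.
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

In this section we bound the $p$-subgroups for surfaces that are not wild, and then prove Theorem~\ref{theorem:main}.

The Brauer group of a perfect field of characteristic $p$ has no $p$-torsion. So over such a field the del Pezzo surfaces listed in Definition~\ref{definition:wild} are rational or do not exist. Therefore, over a perfect field, wild means ruled if $p$ is odd, and birational to a conic bundle if $p=2$.

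\begin{lemma}\label{lemma:perfect-closure}
Let $p>0$, and let $X$ be a minimal surface that is neither wild nor special. Then $X'=X_{\Kp}$ is not wild. If $p=2$, then moreover $\rho(X)=1$, and either $K_X^2\le 3$ or $X$ has index~$3$.
\end{lemma}

\begin{proof}
The surface $X'$ is minimal, since the Picard rank does not change.

Let $p=2$. Then $\rho(X)=1$, the surface $X$ is not rational, and its degree is not $8$. Its degree is not $4$ either. Indeed, it would then have a $\KK$-point, which lies on no line because $\rho(X)=1$; the blow-up of this point is a cubic surface with a line, and so a conic bundle. In degree $6$, the indices $2$ and $6$ are excluded by assumption. So $K_X^2\le 3$ or the index is $3$. In the first case $X'$ is not birational to a conic bundle by Theorem~\ref{theorem:links}(iii). In the second case the same holds because $X'$ still has index~$3$.

Let $p$ be odd, and suppose that $X'$ is birational to $\PP^1\times C$. Then $K_X^2\ge 5$ by Theorem~\ref{theorem:links}(i). As $X$ is not ruled, it is a del Pezzo surface by Theorem~\ref{theorem:classical}(ii).

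If $C$ has a point, then the index of $X$ is a power of $p$ dividing $K_X^2$. By Theorem~\ref{theorem:classical}(iii), this forces $p=3$, with $X$ a Severi--Brauer surface or a sextic of index $3$. So $X$ is wild, a contradiction.

If $C$ has no points, then $X\cong C_1\times C_2$ by Theorems~\ref{theorem:links}(iv) and~\ref{theorem:classical}(ii). The kernel of $\Br(\Kp)\to\Br(\Kp(X'))$ has order $2$ and is generated by the classes of $C_1$ and $C_2$. The map $\Br(\KK)\to\Br(\Kp)$ is injective on $2$-torsion. Hence one of the $C_i$ is rational, or $C_1\cong C_2$. In both cases $X$ is ruled, again a contradiction.
\end{proof}

\begin{proposition}\label{proposition:p-groups}
If $p>0$ and $X$ is not wild, then the orders of the finite $p$-subgroups of $\Bir(X)$ are bounded.
\end{proposition}

\begin{proof}
We may assume that $X$ is minimal. A torus has no points of order $p$. So by Theorem~\ref{theorem:classical}(iv), the $p$-groups acting faithfully on del Pezzo surfaces of degree at most $6$ have bounded order. By Lemma~\ref{lemma:special}, this settles the case of special~$X$. By Lemma~\ref{lemma:perfect-closure}, we may now assume that $\KK$ is perfect.

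The fixed points of an automorphism of order $p$ of a projective space form a proper non-empty linear subspace. Hence non-trivial conics and Severi--Brauer surfaces over perfect fields have no such automorphisms. For odd $p$, the same holds for a non-trivial conic over any field, since the unique geometric fixed point would give a point of odd degree.

Let $G$ be a finite $p$-subgroup, and take $Y$ as in Lemma~\ref{lemma:regularization}; it is smooth. Suppose that $Y$ is a del Pezzo surface. We may assume that its degree is at least $7$. Since $Y$ is not ruled, it is a non-trivial Severi--Brauer surface, a product of two non-trivial conics, or the Weil restriction of a non-trivial conic. The subgroup of $G$ acting trivially on the geometric Picard group is then trivial, so $|G|\le 2$.

Suppose that $\phi\colon Y\to B$ is an equivariant conic bundle. Then $p$ is odd and $\phi$ has no section, so $G_Q$ is trivial. If $G$ is non-trivial, then $B\cong\PP^1$ and $G$ acts freely outside one point. As $X$ is not ruled, Lemma~\ref{lemma:discriminant}(i) and Theorem~\ref{theorem:classical}(ii) give $r(\phi)\ge 2$. So $\Omega(\bar{\KK})$ contains a free orbit, and $|G|\le r(\phi)$. It remains to apply Lemma~\ref{lemma:discriminant}(ii).
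\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Each of the two conditions is sufficient, by Corollary~\ref{corollary:wild} and Lemma~\ref{lemma:adapted-unbounded}. Conversely, suppose that $\Bir(X)$ has unbounded finite subgroups and $X$ is not wild. We may assume that $X$ is minimal. For a finite group $G$, let $|G|'$ be the largest divisor of $|G|$ coprime to $p$. By Proposition~\ref{proposition:p-groups}, the numbers $|G|'$ for $G\subset\Bir(X)$ are unbounded.

We claim that $\Bir(X)$ has elements of arbitrarily large order coprime to $p$. Otherwise all such orders divide some $d$. By the theorem of Herzog and Praeger~\cite{HP}, a finite subgroup $H$ of $\GL_N$ over a field of characteristic $p$ with this property has $|H|'\le d^N$. Apply Lemma~\ref{lemma:regularization} over $\bar{\KK}$. If $Y$ is a del Pezzo surface, then $G$ acts faithfully on $H^0(Y,-3K_Y)$, which has dimension at most $55$. Otherwise $G$ is an extension of a subgroup of $\PGL_2(\bar{\KK})$ by a subgroup of $\PGL_2(\bar{\KK}(t))$, and $\PGL_2\subset\GL_3$. In both cases $|G|'\le d^{55}$, a contradiction.

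Next, if $p=2$, then no model of $X$ has a conic fibration. For special $X$ this is Lemma~\ref{lemma:special}, and it is clear if the index is $3$. By Lemma~\ref{lemma:perfect-closure}, the only other possibility is $\rho(X)=1$ and $K_X^2\le 3$. This does not occur. Indeed, by Lemma~\ref{lemma:regularization} and Theorem~\ref{theorem:links}(iii), every finite subgroup would then act faithfully on a del Pezzo surface of degree at most $3$ over $\Kp$, and so have bounded order.

Now let $g\in\Bir(X)$ have large prime power order $q$ coprime to $p$. Apply Lemma~\ref{lemma:regularization} over $\KK$ to the group generated by $g$. If $Y$ is a regular del Pezzo surface, then by Lemmas~\ref{lemma:DP-torus} and~\ref{lemma:torus-adapted} the surface $X$ is adapted to $\KK(\zeta_{q'})$ for a divisor $q'\ge q/(2m)$ of $q$. Otherwise $p\neq 2$, and Lemma~\ref{lemma:CB-tame} gives the same conclusion with $q'\ge\sqrt{q}/2$. As $q$ grows, we obtain infinitely many~$q'$.
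\end{proof}

\section{Explicit bounds}\label{section:bounds}

In this section we prove Theorem~\ref{theorem:bound}. We start with the surfaces on which the bounds are attained.

\begin{example}\label{example:Klein}
Over $\KK=\mathbb{C}(a)$, consider the del Pezzo surface of degree $2$ given by
$$
w^2=a(x^3y+y^3z+z^3x).
$$
The Galois group acts on its geometric Picard group through the Geiser involution, so $\rho=1$. By Theorem~\ref{theorem:links}(iii) it is not ruled. It has $\KK$-points, and the group $\Z/2\times\mathrm{PSL}_2(\mathbf{F}_7)$ of order $336$ acts on it faithfully.
\end{example}

\begin{example}\label{example:CB}
Let $\KK=k(a)$, where $k$ is algebraically closed of characteristic $p\neq 2$. Let $f\in k[s,t]$ be a square-free form of even degree $r\ge 8$. The surface
$$
x^2-ay^2=f(s,t)
$$
in $\PP(r/2,r/2,1,1)$ is birational to a minimal conic bundle $X$ with $K_X^2=8-r$. The singular points of its fibers are $\KK$-points. By Theorem~\ref{theorem:links}(ii) it is not ruled over $\Kp$, so it is neither ruled nor wild.

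Let $H\subset\PGL_2(k)$ be a group preserving the zeros of $f$. Its elements lift to linear substitutions preserving $f$. These substitutions and the sign changes of $x$ and $y$ generate a subgroup of $\Bir(X)$ of order $4|H|$. For $p=0$, take $f=s^r+t^r$ and $H$ dihedral of order $2r$; the order is $8r$. For $r=q+1$ with $q$ a power of $p$, take $f=s^qt-st^q$ and $H=\PGL_2(\mathbf{F}_q)$; the order is $4r(r-1)(r-2)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:bound}]
Blowing up a $\KK$-point increases $r$ by one and does not change $\Bir(X)$. So the statements on attained values follow from the two examples. For the upper bounds we may assume that $X$ is minimal.

Since $X$ is not ruled, no model has a faithful action of $\Gm$. Consider a model that is a del Pezzo surface of degree $6$, with torus $T$ and cocharacter lattice $\Lambda$. The Galois group has no non-zero invariants in $\Lambda$, so its image contains a non-trivial element of $\SL(\Lambda)$. As $\KK$ contains all roots of $1$, inequality~\eqref{eq:det} shows that the torsion of $T(\KK)$ has order at most $4$. Thus finite groups acting faithfully on this model have order at most~$48$.

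By Lemma~\ref{lemma:special} and Theorem~\ref{theorem:classical}(iv), this proves~(ii) for special $X$. By Lemma~\ref{lemma:perfect-closure} we may now assume that $\KK$ is perfect. Take $Y$ as in Lemma~\ref{lemma:regularization}.

Suppose that $Y$ is a del Pezzo surface. In degrees $9$ and $8$ one has $|G|\le 81$ by~\cite[Proposition~1.9 and~\S7]{SV}, and degree $7$ does not occur. In degree at most $5$ one has $|G|\le|\mathrm{W}(\mathrm{E}_8)|$, which is enough for~(ii).

In characteristic zero, the automorphism groups in degrees $5$, $4$, $2$ and $1$ have orders at most $120$, $160$, $336$ and $144$, respectively. In degree $3$ the order is at most $120$, except for the Fermat cubic, whose group $(\Z/3)^3\rtimes\mathfrak{S}_4$ has order $648$; see~\cite[Chapters~8 and~9]{Do}. So if $|G|>336$, then $Y$ is a form of the Fermat cubic and $G$ is its whole geometric automorphism group. The form is defined by a homomorphism from the Galois group to this group, and the image must commute with $G$. The center is trivial, so $Y$ is the Fermat cubic itself. That surface is rational over $\KK$, a contradiction.

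Suppose that $\phi\colon Y\to B$ is an equivariant conic bundle; then $p\neq 2$. Over a field of characteristic other than $2$ containing all roots of $1$, a finite group acting faithfully on a non-trivial conic has order at most $4$; see~\cite{BZ} and~\cite[Proposition~1.9]{SV}. Hence $|G_Q|\le 4$, and we may assume that $B\cong\PP^1$. As in Proposition~\ref{proposition:p-groups}, the number $r'=r(\phi)$ is at least $2$. By Lemma~\ref{lemma:discriminant}(ii) we have $r'\le\max\{7,r\}$.

If $r'=2$, the torus fixing $\Omega$ is non-split by Lemma~\ref{lemma:discriminant}(iii). So $|G_B|\le 4$ by~\eqref{eq:rank-one}. If $r'\ge 3$, then $G_B$ acts freely on ordered triples of distinct points of $\Omega(\bar{\KK})$. Hence $|G_B|\le r'(r'-1)(r'-2)$, which proves~(ii).

Finally, let $p=0$ and $r'\ge 3$. Either $|G_B|\le 60$, so that $|G|\le 240$, or $G_B$ has a cyclic subgroup of index at most $2$. Let $h$ be the order of this subgroup. It has a free orbit in $\Omega(\bar{\KK})$, so $h\le r'$.

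Suppose that $h=r'$. Let $x\in\Omega$, and let $u\in\KK(x)^*/\KK(x)^{*2}$ be the residue of $Q$ at $x$; it is non-trivial. Over $\KK(x)$, the set $\Omega$ is a single orbit of $h$ rational points, all with residue $u$. By Faddeev's reciprocity law the product of the residues is trivial, so $h$ is even. Thus in all cases $h\le 2\lfloor r'/2\rfloor$, and
$$
|G|\le 8h\le 16\lfloor r'/2\rfloor.
$$
This proves~(i).
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[BZ]{BZ} T.~Bandman, Yu.~Zarhin, \emph{Jordan groups, conic bundles and abelian varieties}, Algebr. Geom. \textbf{4} (2017).

\bibitem[BFSZ]{BFSZ} F.~Bernasconi, A.~Fanelli, J.~Schneider, S.~Zimmermann, \emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, arXiv:2404.03281.

\bibitem[CTKM]{CTKM} J.-L.~Colliot-Th\'el\`ene, N.~Karpenko, A.~Merkurjev, \emph{Rational surfaces and the canonical dimension of $\mathrm{PGL}_6$}, St. Petersburg Math. J. \textbf{19} (2008).

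\bibitem[Do]{Do} I.~Dolgachev, \emph{Classical algebraic geometry}, Cambridge University Press, 2012.

\bibitem[DI]{DI} I.~Dolgachev, V.~Iskovskikh, \emph{On elements of prime order in the plane Cremona group over a perfect field}, Int. Math. Res. Not. (2009).

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS, 2008.

\bibitem[Ha]{Ha} D.~Haile, \emph{A useful proposition for division algebras of small degree}, Proc. Amer. Math. Soc. \textbf{106} (1989).

\bibitem[HKRT]{HKRT} D.~Haile, M.-A.~Knus, M.~Rost, J.-P.~Tignol, \emph{Algebras of odd degree with involution, trace forms and dihedral extensions}, Israel J. Math. \textbf{96} (1996).

\bibitem[HP]{HP} M.~Herzog, C.~Praeger, \emph{On the order of linear groups of fixed finite exponent}, J. Algebra \textbf{43} (1976).

\bibitem[Is79]{Is79} V.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

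\bibitem[Is96]{Is96} V.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996).

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS, 1998.

\bibitem[La]{La} T.~Y.~Lam, \emph{On the linkage of quaternion algebras}, Bull. Belg. Math. Soc. Simon Stevin \textbf{9} (2002).

\bibitem[Li]{Li} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[PS]{PS} Yu.~Prokhorov, C.~Shramov, \emph{Finite groups of birational selfmaps of threefolds}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[Se]{Se} J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank $2$ over an arbitrary field}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Sh]{Sh} C.~Shramov, \emph{Birational automorphisms of Severi--Brauer surfaces}, arXiv:1907.04364.

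\bibitem[STV]{STV} C.~Shramov, A.~Trepalin, A.~Vikulova, \emph{Birational automorphisms of del Pezzo surfaces without points}, arXiv:2612.33506.

\bibitem[SV]{SV} C.~Shramov, V.~Vologodsky, \emph{Automorphisms of pointless surfaces}, arXiv:1807.06477.

\bibitem[So]{So} A.~Sonina, \emph{Finite subgroups of birational automorphism groups of Severi--Brauer surfaces}, arXiv:2611.09981.

\bibitem[Ta18]{Ta18} H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Ta24]{Ta24} H.~Tanaka, \emph{Boundedness of regular del Pezzo surfaces over imperfect fields}, Manuscripta Math. (2024), arXiv:1905.00143.

\bibitem[VA]{VA} A.~V\'arilly-Alvarado, \emph{Arithmetic of del Pezzo surfaces}, in: Birational geometry, rational curves, and arithmetic, Springer, 2013.

\end{thebibliography}

\end{document}
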